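# The sharp resilience of connectivity in the random graph process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haller and Trujić proved that, from $(\frac16+o(1))n\log n$ edges onwards, the giant component of the random graph process stays connected after the deletion of any $(\frac12-o(1))$-fraction of the edges at each vertex. We determine the error term in this fraction, including its leading constant. At edge density $p$ the critical fraction is
$$\frac12-\Big(\frac{h_*}{2}+o(1)\Big)\sqrt{\frac{1-p}{np}},\qquad h_*=0.3513\ldots$$
This holds simultaneously for all steps from $\frac17n\log n$ to $\binom n2-n\log^2n$, except precisely those at which the giant has a vertex of degree three adjacent to two leaves. The same formula holds for $k$-connectivity of the $k$-core. The proof extends the theorem of Minzer, Sah and Sawhney on friendly bisections of $G_{n,1/2}$ down to logarithmic average degree, and removes its computer-assisted hypothesis.

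## 1 Introduction

Connectivity was among the first properties of random graphs to be understood. Consider the *random graph process* $\{G_m\}$, in which the $N=\binom n2$ edges of $K_n$ arrive in a uniformly random order and $G_m$ consists of the first $m$ of them. Erdős and Rényi [6] located the threshold for connectivity at $m=\frac12n\log n$. Bollobás and Thomason [3] showed that with high probability (w.h.p.) the process becomes connected at the step at which it loses its last isolated vertex. Following Sudakov and Vu [15], one may ask how much local damage such a property can withstand.

**Definition 1.1.** A graph $G$ is *$\alpha$-resilient* with respect to a property $\mathcal P$ if $G-H\in\mathcal P$ whenever $H\subseteq G$ and $\deg_H(v)\le\alpha\deg_G(v)$ for all $v$. It is *$(\alpha,k)$-resilient* if this holds for those $H$ which also leave minimum degree at least $k$.

Haller and Trujić [10] proved that, for fixed $\varepsilon>0$, w.h.p. for all $m\ge\frac{1+\varepsilon}6n\log n$ the largest component of $G_m$, called the *giant*, is $(\frac12-\varepsilon)$-resilient but not $(\frac12+\varepsilon)$-resilient with respect to connectivity. In the same range they showed that the *$k$-core*, the maximal subgraph of minimum degree at least $k$, is $(\frac12-\varepsilon,k)$-resilient with respect to $k$-connectivity. Montgomery [12] and Nenadov, Steger and Trujić [14] obtained results of the same precision for Hamiltonicity.

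These theorems do not decide on which side of $\frac12$ the truth lies. That question concerns *friendly* partitions, in which every vertex has more neighbours in its own part than in the other. Ferber, Kwan, Narayanan, Sah and Sawhney [7] found a bisection of $G_{n,1/2}$ which is friendly at all but $o(n)$ vertices. Dandi, Gamarnik and Zdeborová [4] determined the best possible surplus of neighbours, also for sparse graphs of large average degree, again with $o(n)$ exceptions. Minzer, Sah and Sawhney [11] determined it with no exceptions for $p=\frac12$. Both [4] and [11] rely on numerical hypotheses checked by computer. For resilience no exceptional vertex can be tolerated, and unbalanced partitions must be considered as well.

### 1.1 Our results

Let $\Phi$ be the standard normal distribution function and set
$$F(h)=\log2+\max_{a\in\mathbb R}\big\{\log\Phi(a-h)-a^2/2\big\}.\tag{1}$$
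This function is strictly decreasing. Its zero $h_*=0.3513\ldots$ is the constant of [4, 11], first computed by Treves and Amit [17]. Put
$$\alpha_p(h)=\frac12-\frac h2\sqrt{\frac{1-p}{np}}.$$
In statements about $G_m$ we take $p=m/N$. A *cherry* is a vertex of degree three together with two neighbours of degree one.

**Theorem 1.2.** *Fix $\varepsilon>0$. W.h.p. the following hold, with respect to connectivity, for every $m$ with $\frac17n\log n\le m\le N-n\log^2n$.*

1. *If the giant of $G_m$ contains a cherry, then it is not $\frac13$-resilient.*
2. *Otherwise it is $\alpha_p(h_*+\varepsilon)$-resilient, but not $\alpha_p(h_*-\varepsilon)$-resilient.*

*Moreover, if $c_n\to\infty$, then w.h.p. no $G_m$ with $m\ge\frac n6(\log n+3\log\log n+c_n)$ contains a cherry.*

In particular, at the moment the process becomes connected, its resilience is $\frac12-(h_*/2+o(1))/\sqrt{\log n}$. In the last $n\log^2n$ steps the minimum degree is $(1-o(1))n$, so $(\frac12-\varepsilon)$-resilience is trivial there. Thus Theorem 1.2 contains the main theorem of [10].

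Cores have no cherries, and for them we can start earlier.

**Theorem 1.3.** *Fix $k\ge2$ and $\varepsilon,\rho>0$. W.h.p. for every $m$ with $\rho n\log n\le m\le N-n\log^2n$, the $k$-core of $G_m$ is $(\alpha_p(h_*+\varepsilon),k)$-resilient, but not $(\alpha_p(h_*-\varepsilon),k)$-resilient, with respect to $k$-connectivity.*

Haller and Trujić ask whether the $k$-core is resilient already for linear $m$. We do not settle that range. The negative statements above come from the following theorem.

**Theorem 1.4.** *Fix $\varepsilon,\rho>0$ and let $2\rho\log n/n\le p\le1-2\log^2n/n$. W.h.p. $G_{n,p}$ has a bisection in which every vertex $v$ has at most $\alpha_p(h_*-\varepsilon)\deg(v)$ neighbours in the other part.*

For $p=\frac12$ this is the existence theorem of [11], now without a numerical hypothesis. In the stated range it also confirms the conjecture of Anastos, Cooley, Kang and Kwan [2] that $G_{n,p}$ has an internal bisection.

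## 2 Preliminaries

Fix $\rho\in(0,1)$. Unless stated otherwise, $G\sim G_{n,p}$ has vertex set $V$, the density $p$ is as in Theorem 1.4, and $n$ is large. All estimates are uniform in $p$. Set
$$s=\sqrt{np(1-p)},\qquad\text{so that}\quad s^2\ge\rho\log n.$$
We call $p$ *dense* if $s\ge\log n$ and *sparse* otherwise. If $p$ is sparse, then $np\le2\log^2n$. An event holds *with very high probability* (w.v.h.p.) if it fails with probability $n^{-\omega(1)}$. We write $\mathcal H(x)=-x\log x-(1-x)\log(1-x)$, and $\mu(f)$ for the mean of $f$ under a measure $\mu$.

Partitions of $V$ are vectors $\sigma\in\{\pm1\}^V$, and $\mathcal B$ is the set of bisections, for which $|\sum_v\sigma_v|\le1$. The *margin* of $v$ is $\operatorname{mar}_v(\sigma)=\sigma_v\sum_{u\in N(v)}\sigma_u$. Let $W_{uv}=(\mathbf 1_{uv\in G}-p)/s$ for $u\ne v$, and $W_{vv}=0$. The off-diagonal entries have mean $0$, variance $1/n$ and absolute value at most $1/s$. With $x_v=x_v(\sigma)=\sigma_v(W\sigma)_v$ we have
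$$\operatorname{mar}_v(\sigma)=s\,x_v(\sigma)+p\Big(\sigma_v\sum_u\sigma_u-1\Big).\tag{2}$$

We use three standard inequalities.

- *Bernstein–Freedman.* A martingale whose increments are at most $a$ in absolute value, and whose conditional variances sum to at most $b$, ends at distance $t$ or more from its start with probability at most $2\exp(-t^2/(2b+2at/3))$.
- *Gaussian concentration.* An $L$-Lipschitz function of independent standard normals deviates from its mean by $t$ or more with probability at most $2\exp(-t^2/(2L^2))$.
- *Anderson.* If $Y$ is a centred Gaussian vector and $C$ is a symmetric convex set, then $\Pr[Y+y\in C]\le\Pr[Y\in C]$ for every $y$.

Vertices of unusual degree are few and scattered.

**Lemma 2.1.** *Fix $\eta>0$ and let $B=\{v:|\deg(v)-np|>\eta s^2\}$. There is $c>0$ such that w.v.h.p. $|B|\le n^{1-c}$ and every vertex has at most $\sqrt s$ neighbours in $B$. Moreover, w.v.h.p. $B=\varnothing$ if $p$ is dense, and all degrees are at most $\log^3n$ if $p$ is sparse.*

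*Proof.* The last sentence follows from Bernstein's inequality, so let $p$ be sparse. Fix a vertex $v$ and a set $T\not\ni v$ of size $r=\lceil\sqrt s\rceil$. The degrees of the members of $T$ into $V\setminus(T\cup\{v\})$ are independent. If $T\subseteq B$, each of them deviates from its mean by at least $\eta s^2/2$, which has probability at most $n^{-2cr}$ for some $c>0$. So the expected number of pairs $(v,T)$ with $T\subseteq B\cap N(v)$ is at most $n(np)^rn^{-2cr}$, and $\mathbb E\binom{|B|}r\le\binom nrn^{-2cr}$. As $r\to\infty$, Markov's inequality gives both claims. ∎

The next lemma shows that a piece which the adversary cuts off is either bounded or almost half of the graph.

**Lemma 2.2.** *For every $\delta\in(0,\frac12)$ there is $L$ such that, with probability at least $1-n^{-9}$, no set $X$ with $L\le|X|\le(\frac12-\delta)n$ induces a connected graph and satisfies $2e(X)\ge e(X,V\setminus X)-s|X|$.*

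*Proof.* Let $|X|=\ell$ and $\lambda=\delta/2$. Conditionally on the presence of a given spanning tree of $X$, the expectation of $\exp(\lambda(2e(X)-e(X,V\setminus X)+s\ell))$ is at most
$$\exp\Big(\lambda(2+s)\ell+\tfrac12p\ell^2(e^{2\lambda}-1)-p\ell(n-\ell)(1-e^{-\lambda})\Big)\le\exp\big((2+s)\ell-\delta^2\ell np/2\big).$$
The expected number of trees of order $\ell$ is at most $n(enp)^\ell$. Since $s\le\sqrt{np}$, a forbidden set of size $\ell$ exists with probability at most $ne^{-\delta^2\ell np/4}$. Now sum over $\ell\ge L$. ∎

We count partitions with smooth weights. Let $\mathcal S$ be a non-empty family of $r$-tuples of partitions, where $r\in\{1,2\}$. For a function $b:\{\pm1\}^V\to\mathbb R$ and a smooth $\psi:\mathbb R\to\mathbb R$, put
$$Z(W)=\sum_{(\sigma^1,\dots,\sigma^r)\in\mathcal S}\exp\Big(-\sum_{i\le r}\sum_v\psi\big(x_v(\sigma^i)+b(\sigma^i)\sigma^i_v\big)\Big).$$
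Here $\mathcal S$, $b$ and $\psi$ are deterministic. Let $W^g$ be a symmetric matrix with independent centred Gaussian entries, of variance $1/n$ above the diagonal and $2/n$ on it. As in [4, 5], we compare $W$ and $W^g$ by Lindeberg's method.

**Lemma 2.3.**

1. *If $\|\psi'\|_\infty\le\log^2n$, then w.v.h.p. $|\log Z(W)-\mathbb E\log Z(W)|\le n^{2/3}$.*
2. *If $\psi$ is fixed and its first three derivatives are bounded, then $\mathbb E\log Z(W)=\mathbb E\log Z(W^g)+o(n)$. Moreover, $\log Z(W^g)$ deviates from its mean by $\eta n$ or more with probability at most $2e^{-\Omega(\eta^2n)}$.*

*Proof.* The entry $W_{uv}$ occurs only in $x_u$ and $x_v$, so $|\partial\log Z/\partial W_{uv}|\le D:=4\|\psi'\|_\infty$. The edge-exposure martingale therefore has increments at most $D/s$ and total conditional variance at most $nD^2$. This gives (1), and Gaussian concentration gives the deviation bound in (2).

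In (2), the third derivative of $\log Z$ in any one entry is bounded by a constant. Replace the off-diagonal entries by Gaussians one at a time. The first two moments agree and the third absolute moments are $O(1/(ns))$, so by Taylor's theorem the mean changes by $O(n/s)$ in total. The diagonal contributes $O(\sqrt n)$. ∎

We finish with the inequality behind the second moment method. For $|q|<1$ let $P_q(z)$ be the probability that two standard normals with correlation $q$ are both at most $z$. By Prékopa's theorem $P_q$ is log-concave. With $k_q=\sqrt{(1-q)/(1+q)}$ we have the classical formulae
$$P_q(z)=\Phi(z)^2+\frac1{2\pi}\int_0^{\arcsin q}e^{-z^2/(1+\sin t)}\,dt,\qquad P_q'(z)=2\Phi'(z)\Phi(zk_q).\tag{3}$$
Given $h$, define
$$g(q)=\max_a\Big\{\tfrac{1+q}2\log P_q(a-h)-\tfrac{a^2}2\Big\},\qquad F_2(q)=\log2+\mathcal H\big(\tfrac{1+q}2\big)+g(q)+g(-q).$$
Then $F_2$ is even and continuous, $F(h)=\log2+g(0)$, and $F_2(0)=2F(h)$. The following lemma takes the place of the hypothesis in [11]. Log-concavity was used in such computations by Gamarnik and Li [9].

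**Lemma 2.4.** *If $h<h_*$ is sufficiently close to $h_*$, then $F_2(q)<2F(h)$ for $0<|q|<1$.*

*Proof.* Let $\theta$ be the maximiser in (1), and put $z=\theta-h$ and $\Phi_0=\Phi(z)$. Then $\theta=\Phi'(z)/\Phi_0$, so $\theta$ and $h$ are decreasing functions of $z$. The relevant values are:

| $z$ | $\Phi_0$ | $\theta$ | $F$ |
|---|---|---|---|
| 0.278 | 0.60949 | 0.62974 | −0.00026 |
| 0.279 | 0.60988 | 0.62916 | 0.00073 |

We may therefore assume
$$0.278\le z\le0.279,\quad0.609\le\Phi_0\le0.61,\quad0.629\le\theta\le0.63,\quad h\ge0.35.$$
Put $r_q=P_q(z)/\Phi_0^2$, $c_q=\Phi(zk_q)/\Phi_0$ and $D_q=(1+q)c_q/r_q-1$. By (3), the concave function $\frac{1+q}2\log P_q$ has slope $\theta(1+D_q)$ at $z$. Replacing it by its tangent and using $\theta^2/2\le\frac15$ gives, for all $|q|<1$,
$$g(q)-g(0)\le q\log\Phi_0+\tfrac{1+q}2\log r_q+\tfrac15D_q^2.\tag{4}$$

*Case I: $0<q\le1/\sqrt2$.* Apply the elementary inequality $a\log\frac ar\ge a-r+\frac{3(a-r)^2}{2(a+2r)}$ with $a=1\pm q$ and $r=r_{\pm q}$. Together with (4) this yields
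$$F_2(q)-2F(h)\le\frac{r_q+r_{-q}}2-1-T_q-T_{-q},\qquad T_q=\frac{3(1+q-r_q)^2}{4(1+q+2r_q)}-\frac{D_q^2}5.$$
By (3),
$$\frac{r_q+r_{-q}}2-1\le\frac{z^2}{2\pi\Phi_0^2}\int_0^{\arcsin q}\frac{\sin t}{\cos^2t}\,dt\le0.0335\Big(\frac1{\sqrt{1-q^2}}-1\Big)\le0.028q^2.$$
We have $e^{-z^2}/(2\pi\Phi_0^2)=\theta^2$, $e^{z^2/2}\le1.04$ and $q\le\arcsin q\le1.111q$. So (3) also gives $r_q=1+Aq$ with $0.39\le A\le0.46$, and $r_{-q}\ge1-0.46q$.

Concavity of $\Phi$ on $[0,\infty)$ gives $1\le c_{-q}\le1+\theta z(k_{-q}-1)$. Since $(1-q)(k_{-q}-1)\le q$, we get $1-q\le(1-q)c_{-q}\le r_{-q}$, and hence $|D_{-q}|\le(r_{-q}-1+q)/r_{-q}$. It follows that $T_{-q}\ge0$, because
$$15r_{-q}^2-8r_{-q}-4(1-q)\ge3-6.12q+3.174q^2>0.$$

Similarly, $0.17(1-k_q)\le1-c_q\le0.19(1-k_q)$ and $q\le(1+q)(1-k_q)\le2q$. Thus $0\le r_qD_q\le(0.83-A)q\le0.722(1-A)q$. As $(1+q+2r_q)/3\le1+0.64q\le r_q^2$,
$$T_q\ge\frac{(0.25-0.105)(1-A)^2q^2}{1+0.64q}\ge0.029q^2.$$
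Hence $F_2(q)-2F(h)\le-0.001q^2$.

*Case II: $1/\sqrt2<q<1$.* Let $x=\sqrt{(1-q)/2}\le0.383$ and $\omega=\arccos q=2\arcsin x\in[2x,2.06x]$. We have $P_{-q}(0)=\omega/(2\pi)$, and $x^2\log P_{-q}$ has slope $\lambda=x^2\sqrt{2\pi}/\omega$ at $0$. This tangent gives
$$g(-q)\le x^2\log\frac\omega{2\pi}-h\lambda+\frac{\lambda^2}2\le x^2\log x-0.42x-0.32x^2.$$
On $[\arcsin q,\pi/2]$ the integrand in (3) lies in $[0.955,1]$. Since $P_q(z)\to\Phi_0$ as $q\to1$, we get $P_q(z)=(1-y)\Phi_0$ with $0.49x\le y\le0.54x$. Consequently
$$1\le\frac{1-x^2}{1-y}\le1+D_q=\frac{2(1-x^2)\Phi(zk_q)}{1-y}\le\frac{1-x^2+0.23x}{1-0.54x}\le1+0.77x.$$
Now (4) gives
$$g(q)-g(0)\le0.5x^2-(1-x^2)(0.49x+0.12x^2)+0.12x^2\le-0.49x+0.71x^2.$$
Adding $\mathcal H(x^2)\le-2x^2\log x+x^2$ to the last two bounds on $g$, we obtain
$$F_2(q)-F(h)\le x(-x\log x+1.39x-0.91)\le x(0.368+0.533-0.91)<0.$$
As $F(h)>0$, this completes the proof. ∎

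## 3 The proof

We first outline the argument. The Gaussian model shows that about $e^{F(h)n}$ nearly balanced partitions have margin $hs$ at almost all vertices. For $h>h_*$ there are none, so by Lemma 2.2 the adversary can cut off only bounded sets, and these are easy to classify.

The main work is to pass from almost all vertices to all vertices when $h<h_*$. We penalise small margins and raise the penalty in stages. At each stage we resample the edges at one vertex to show that it rarely pays the full penalty. This in turn makes the next increase cheap.

Fix a smooth non-decreasing $\chi:\mathbb R\to[0,1]$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$.

**Lemma 3.1.** *Fix $h,\varepsilon>0$, and let $\varphi_M(x)=M\chi((h-x)/\varepsilon)$ and $\pi_M(\sigma)=\exp(-\sum_v\varphi_M(x_v(\sigma)))$.*

1. *For every $\eta>0$ there is $\delta>0$ such that, for every sufficiently large constant $M$ and every deterministic function $b$, w.v.h.p.*
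$$\sum_{\sigma:\,|\sum_v\sigma_v|\le\delta n}\exp\Big(-\sum_v\varphi_M\big(x_v(\sigma)+b(\sigma)\sigma_v\big)\Big)\le e^{(F(h)+\eta)n}.$$

*If $h$ is as in Lemma 2.4, then the following also hold.*

2. *For every constant $M$, w.v.h.p. $\sum_{\sigma\in\mathcal B}\pi_M(\sigma)\ge e^{(F(h)-o(1))n}$.*
3. *For every $\gamma>0$ there is $\kappa>0$ such that, for every sufficiently large constant $M$, w.v.h.p. the sum of $\pi_M(\sigma)\pi_M(\sigma')$ over $\sigma,\sigma'\in\mathcal B$ with $|\langle\sigma,\sigma'\rangle|>\gamma n$ is at most $e^{(2F(h)-\kappa)n}$.*

Moment computations of this kind appear in [1, 4, 9, 11].

*Proof.* By Lemma 2.3 it suffices to estimate the expected logarithms of these sums with $W^g$ in place of $W$. We use the following fact. If $a\sim N(0,1/n)$ and $f$ is concave and differentiable, then bounding $f$ by its tangent at the maximiser gives
$$\mathbb Ee^{nf(a)}\le\exp\big(n\max_t\{f(t)-t^2/2\}\big).\tag{5}$$

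Call $\sigma$ a *$\delta$-solution* if $x_v+b(\sigma)\sigma_v\ge h-\delta$ for all but at most $\delta n$ vertices, where $b=0$ in parts (2) and (3). Every other $\sigma$ has weight at most $\exp(-M\chi(\delta/\varepsilon)\delta n)$. For large $M$ these contribute negligibly, so for the upper bounds it suffices to bound expected numbers of $\delta$-solutions. The exceptional set of a $\delta$-solution can be chosen in at most $e^{\mathcal H(\delta)n}$ ways.

For fixed $\sigma$, the vector $(x_v)$ is distributed as $(\zeta_v+a)$, where the $\zeta_v\sim N(0,1)$ and $a\sim N(0,1/n)$ are independent. In (1), there are at least $(\frac12-2\delta)n$ non-exceptional vertices of each sign. As $\Phi(t+b)\Phi(t-b)\le\Phi(t)^2$, the expected number of $\delta$-solutions is at most
$$2^ne^{\mathcal H(\delta)n}\,\mathbb E\,\Phi(a-h+\delta)^{(1-4\delta)n}.$$
Part (1) follows from (5) by taking $\delta$ small.

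Next consider pairs with $\langle\sigma,\sigma'\rangle=qn$. Choose $q_0<1$ with $\mathcal H(\frac{1-q_0}2)\le F(h)/2$. Ignoring the conditions on $\sigma'$, the expected number of pairs of $\delta$-solutions with $|q|>q_0$ is at most $e^{7F(h)n/4}$ for small $\delta$.

Let $|q|\le q_0$ and $\beta=(1+q)/2$. Conjugation by a diagonal sign matrix preserves the law of $W^g$, so we may assume $\sigma\equiv1$. Let $I$ be the set where $\sigma'=1$, so $|I|=\beta n$, and let $I'=V\setminus I$. Then
$$x_v(\sigma)=y_v+z_v,\qquad x_v(\sigma')=y_v-z_v,$$
where $y_v$ sums row $v$ over the one of $I,I'$ containing $v$, and $z_v$ sums it over the other. The vectors $y|_I$, $y|_{I'}$ and $z$ are independent. The first is distributed as $(\sqrt\beta\,\zeta_v+a)$ and the second as $(\sqrt{1-\beta}\,\zeta_v+a)$.

Obtain $z^\circ$ from $z$ by subtracting its average on each of $I$ and $I'$. All covariances between $z|_I$ and $z|_{I'}$ equal $1/n$, so $z^\circ|_I$, $z^\circ|_{I'}$ and $z-z^\circ$ are independent. Given $y$, the conditions $|z_v|\le y_v-h+\delta$ at the non-exceptional vertices define a symmetric convex set. By Anderson's inequality, replacing $z$ by $z^\circ$ does not decrease their probability.

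Now add back two fresh independent Gaussian averages, so that the coordinates become independent, of variance $1-\beta$ on $I$ and $\beta$ on $I'$. With probability at least $\frac12$ both averages lie in $[-\delta,\delta]$. Hence, for given exceptional sets, the probability that $\sigma$ and $\sigma'$ are both $\delta$-solutions is at most
$$2\,\mathbb EP_q(a-h+2\delta)^{(\beta-2\delta)n}\cdot\mathbb EP_{-q}(a-h+2\delta)^{(1-\beta-2\delta)n}.$$
There are at most $2^ne^{\mathcal H(\beta)n}$ pairs with this $q$. By (5), the expected number of such pairs of $\delta$-solutions is at most $\exp((F_2(q)+o_\delta(1))n)$, where $o_\delta(1)\to0$ as $\delta\to0$, uniformly in $|q|\le q_0$. Lemma 2.4 now gives (3).

Finally, let $X$ count the bisections with $x_v\ge h$ for all $v$. Then $\mathbb EX=|\mathcal B|\,\mathbb E\Phi(a-h)^n=e^{F(h)n+o(n)}$. The bounds above, with $\delta$ arbitrarily small, give $\mathbb EX^2\le e^{2F(h)n+o(n)}$. By the Paley–Zygmund inequality, $X\ge\mathbb EX/2$ with probability $e^{-o(n)}$. The sum in (2) is at least $X$. As in Frieze [8], the deviation bound of Lemma 2.3(2) forces its expected logarithm to be at least $F(h)n-o(n)$. ∎

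We can now describe what the adversary can do when $h>h_*$.

**Proposition 3.2.** *Fix $k\ge1$ and $\varepsilon\in(0,0.1)$. Let $K$ be the giant of $G$ if $k=1$, and its $k$-core otherwise. There is $L$ such that the following holds with probability at least $1-n^{-8}$.*

*Let $H\subseteq K$ satisfy $\deg_H(v)\le\alpha_p(h_*+\varepsilon)\deg_K(v)$ for all $v$, and let $S$ be a set of at most $k-1$ vertices. If $K-H-S$ is disconnected, then $p$ is sparse, and a smallest component $X$ has fewer than $L$ vertices, all of degree at most $2\sqrt{\log n}$ in $G$.*

*Proof.* Let $h=h_*+\varepsilon/2$. Assume the conclusions of:

- Lemma 3.1(1), with $\eta=-F(h)/2>0$ and $b(\sigma)=p\sum_u\sigma_u/s$, which provides $\delta$ and $M$;
- Lemma 2.2, with $\delta/2$;
- Lemma 2.1, with $\varepsilon/2$.

The graph $G-B$ has minimum degree at least $k$, so $V\setminus B\subseteq V(K)$ when $k\ge2$. Thus for every $k$, a vertex of $K$ has at most $\sqrt s$ neighbours outside $K$.

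Let $\sigma$ equal $1$ exactly on $X$. Every $v\in V(K)\setminus S$ has at most $\alpha_p(h_*+\varepsilon)\deg(v)+\sqrt s+k$ neighbours of the opposite sign. If $k=1$, vertices outside $K$ have none. So for all $v\in X$, and also for all $v\notin B\cup S$,
$$\operatorname{mar}_v(\sigma)\ge(h_*+\varepsilon)s\,\frac{\deg(v)}{np}-2\sqrt s-2k.\tag{6}$$
By (2), $x_v+b(\sigma)\sigma_v\ge h$ for all $v\notin B\cup S$. Hence $\sigma$ has weight $e^{-o(n)}$, which exceeds the whole sum in Lemma 3.1(1). Therefore $|X|<(1-\delta)n/2$.

Summing (6) over $X$ gives $2e(X)\ge e(X,V\setminus X)-s|X|$, so $|X|<L$ by Lemma 2.2. Each $v\in X$ has more than half of its $K$-neighbours in $X\cup S$. So $\deg(v)\le2(L+k)+\sqrt s\le2\sqrt s$. In particular $B\ne\varnothing$, so $p$ is sparse and $s<\log n$. ∎

The matching strategy for the adversary is the next proposition, which we prove at the end of the section. Given $\varepsilon$, call $v$ *typical* if $|\deg(v)-np|\le\varepsilon s^2$.

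**Proposition 3.3.** *Fix $\varepsilon\in(0,0.01)$. With probability at least $1-n^{-8}$, $G$ has a bisection in which every typical vertex has margin at least $(h_*-6\varepsilon)s$, and every other vertex has all its neighbours in its own part.*

*Proof of Theorems 1.2, 1.3 and 1.4.* We may assume that $\varepsilon$ is small, and for Theorem 1.2 we take $\rho=\frac17$. For $p=m/N$, the graph $G_{n,p}$ has exactly $m$ edges with probability at least $1/(N+1)$. By a union bound, w.h.p. the conclusions of Lemma 2.1 and Propositions 3.2 and 3.3 hold for all $G_m$ in the stated range.

*Non-resilience.* Take the bisection from Proposition 3.3. A typical vertex $v$ has margin at least $(h_*-7\varepsilon)s\deg(v)/(np)+\sqrt s$. This proves Theorem 1.4, with $7\varepsilon$ in place of $\varepsilon$.

Let $H$ consist of the edges of $K$ crossing the bisection. Passing from $G_m$ to $K$ changes margins by at most $\sqrt s$, so $\deg_H(v)\le\alpha_p(h_*-7\varepsilon)\deg_K(v)$ for all $v$. Typical vertices keep at least $k$ neighbours, and the others lose none. As $K$ has $(1-o(1))n$ vertices, $K-H$ is disconnected.

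*Resilience.* As in [10, 14], we place the sparse part of the process between two binomial graphs. Give the edges of $K_n$ independent uniform labels in $[0,1]$, which determine their order, and let $G(t)$ consist of those with label at most $t$. Put $p_0=1.96\rho\log n/n$ and $p_1=3\log^2n/n$. W.h.p. $G(p_0)\subseteq G_m\subseteq G(p_1)$ for all $m$ in our range with $m/N$ sparse.

Call a vertex *tiny* if its degree in $G(p_0)$ is at most $2\sqrt{\log n}$. For fixed $\ell$, and conditionally on the labels of boundedly many edges, $\ell$ given vertices are all tiny with probability at most $n^{-1.96\rho\ell+o(1)}$. First moment bounds show that w.h.p.:

- **(T1)** no cycle of length at most $L$ in $G(p_1)$ contains a tiny vertex;
- **(T2)** if $\rho=\frac17$, no four tiny vertices induce a connected subgraph of $G(p_1)$.

Suppose that resilience fails, and take $X$ and $S$ from Proposition 3.2. All vertices of $X$ are tiny, so $G_m[X]$ is a tree by (T1).

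If $k\ge2$, each vertex of $X$ has at least $k$ neighbours in $X\cup S$. So $|X|\ge2$ and $|S|=k-1$, and two leaves of the tree are adjacent to all of $S$. This contradicts (T1), and Theorem 1.3 follows.

If $k=1$, then $X$ is a path on at most three vertices by (T2). Each of its vertices has more than half of its neighbours in $X$, and some edge leaves $X$. This forces $X$ to be a cherry.

Conversely, suppose that the giant contains a cherry. Then $m/N$ is sparse by Lemma 2.1, and by (T2) the third neighbour of its centre is not tiny. Deleting the edge between these two vertices shows that the giant is not $\frac13$-resilient.

*The last cherry.* We may assume $c_n\le\log\log n$. Let $d=\frac13\log n+\log\log n+c_n/6$. W.h.p. every $G_m$ in the last statement of Theorem 1.2 contains $G(d/n)$. A cherry in $G(t)$ with $t\ge d/n$ is already a cherry at time $d/n$ or when the last of its three edges arrives, whichever is later. So the expected number of such cherries is at most
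$$n^4\Big(\big(\tfrac dn\big)^3\big(1-\tfrac dn\big)^{3n-9}+\int_{d/n}^13t^2(1-t)^{3n-9}\,dt\Big)=O(nd^3e^{-3d})=o(1).\qquad∎$$

It remains to prove Proposition 3.3. The next lemma says that a well-spread family of partitions is unlikely to be wiped out by the constraint at one new vertex. Estimates of this type originate in Talagrand's work on the perceptron [16]; see also [13, 18]. We need one that survives a union bound when a vertex has only $O(\log n)$ edges.

**Lemma 3.4.** *For every $\Lambda\ge1$ there is $\gamma>0$ with the following property. Let $U\subseteq V$, let $w=(w_u)_{u\in U}$ consist of independent copies of $W_{12}$, and let $200\le t\le\rho\log n$. Let $\nu$ be a probability measure on $\{\pm1\}^U$ with*
$$\nu^{\otimes2}(|\langle\xi,\xi'\rangle|>\gamma n)\le\exp(-n^{2/3}).$$
*Then with probability at least $1-2e^{-\Lambda t}$, either $\|w\|_2^2\notin[\frac12,2]$ or $\nu(\langle w,\xi\rangle\ge1)\ge e^{-(\Lambda+15)t}$.*

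*Proof.* We reveal the coordinates of $w$ in an adaptive order $u_1,u_2,\dots$. Write $b_i=\sqrt t\,w_{u_i}\in[-1,1]$, and let $\nu_i$ be the probability measure proportional to $\exp(\sum_{l\le i}b_l\xi_{u_l})\,\nu$. Choose $u_i$ among the unrevealed coordinates so that $m_i=\nu_{i-1}(\xi_{u_i})$ has the least absolute value. Then
$$\nu\big(e^{\sqrt t\langle w,\xi\rangle}\big)=\prod_i\cosh b_i\cdot\prod_i(1+m_i\tanh b_i).\tag{7}$$

Let $D=12(\Lambda+1)$. For $|b|,|m|\le1$, the second derivative of $(1+m\tanh b)^{-D}$ in $b$ is at most $C|m|$, where $C=C(D)$. Each $b_i$ has conditional mean $0$ and variance $t/n$. So the partial products of
$$(1+m_i\tanh b_i)^{-D}e^{-C|m_i|t/n}$$
form a supermartingale. With probability at least $1-e^{-\Lambda t}$, its final value is at most $e^{\Lambda t}$. Also $\mathbb Ee^{2\sqrt t\langle w,\xi\rangle}\le e^{15t}$ for every $\xi$. So with probability at least $1-e^{-\Lambda t}$ we have $\nu(e^{2\sqrt t\langle w,\xi\rangle})\le e^{(\Lambda+15)t}$.

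Assume both events, and that $\frac12\le\|w\|_2^2\le2$. Each $\nu_i$ has density at most $e^{2\sqrt{2tn}}$ with respect to $\nu$, whence
$$\sum_u\nu_i(\xi_u)^2=\nu_i^{\otimes2}(\langle\xi,\xi'\rangle)\le2\gamma n.$$
When $\ell$ coordinates remain unrevealed, our choice thus gives $|m_i|\le\sqrt{2\gamma n/\ell}$. Therefore $\sum_i|m_i|\le2\sqrt{2\gamma}\,n\le n/C$ for small $\gamma$, and the second product in (7) is at least $e^{-t/12}$. The first is at least $e^{t/6}$, since $\cosh b\ge e^{b^2/3}$ on $[-1,1]$.

The event $\langle w,\xi\rangle\ge1$ thus contributes at least $e^{t/12}-e^{\sqrt t}\ge1$ to (7). The Cauchy–Schwarz inequality gives the conclusion. ∎

*Proof of Proposition 3.3.* Fix $h\in(h_*-\varepsilon,h_*)$ as in Lemma 2.4. Let $\Lambda=160/\rho$, take $\gamma$ from Lemma 3.4, and take $\kappa$ from Lemma 3.1(3) applied with $\gamma/2$. Then choose $\eta>0$ sufficiently small, and finally $M$ sufficiently large. Let $B$ and $c$ come from Lemma 2.1 applied with $\varepsilon/2$. For $i\ge0$ define
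$$M_i=16^iM,\quad t_i=\frac{M_i}{10\Lambda},\quad\varepsilon_i=2^{-i}\varepsilon,\quad h_0=h,\quad h_{i+1}=h_i-2\varepsilon_i.$$
Let $J$ be the largest index with $t_J\le\rho\log n$. Then $\Lambda t_J\ge10\log n$ and $h_J-\varepsilon_J>h-4\varepsilon$. Also $2^J=O(\log^{1/4}n)$, so $\varepsilon_Js\to\infty$. For $j\le J$ put
$$\psi_j(x)=\sum_{i=0}^jM_i\,\chi\Big(\frac{h_i-x}{\varepsilon_i}\Big),\qquad Z_j=\sum_{\sigma\in\mathcal B}e^{-\sum_v\psi_j(x_v(\sigma))},\qquad f_j=\mathbb E\log Z_j.$$
Let $\mu_j$ be the probability measure on $\mathcal B$ proportional to the summands of $Z_j$. As $\|\psi_j'\|_\infty=O(\log^{5/4}n)$, Lemma 2.3(1) shows that w.v.h.p. $|\log Z_j-f_j|\le n^{2/3}$ for all $j$. We prove by induction on $j<J$ that
$$f_j-f_{j+1}\le ne^{-t_j}+n^{1-c/2}.\tag{8}$$

To measure the effect of one edge on the penalty, define
$$\Gamma_j(x)=(d_2+d_1^2)e^{d_1/s},\qquad\text{where }d_r=\max_{|y-x|\le2/s}|\psi_j^{(r)}(y)|.$$
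Call a probability measure $\mu$ on $\mathcal B$ *$j$-regular* if both
$$\mu^{\otimes2}\big(|\langle\sigma,\sigma'\rangle|>\gamma n/2\big)\qquad\text{and}\qquad\mu\Big(\sum_u\Gamma_j(x_u)>t_0n\Big)\tag{9}$$
are at most $\exp(-n^{3/4})$. Set $R=n\exp(-\log^{4/5}n)$.

**Claim 3.5.** *Let $j\le J$ and suppose that (8) holds for all smaller indices. Then w.v.h.p. both quantities in (9) are at most $e^{-R/2}$ for $\mu=\mu_j$.*

*Proof.* Note that $\psi_j\ge\psi_0=\varphi_M$. By Lemma 3.1(2) and (8), w.v.h.p. $Z_j\ge e^{(F(h)-\eta)n}$, as $M$ is large. By Lemma 3.1(3), the first quantity in (9) is at most $e^{(2\eta-\kappa)n}$, which suffices.

Lemma 3.1(1), applied with $M/2$ and $b=0$, gives $\mu_j(\exp(\frac12\sum_u\psi_0(x_u)))\le e^{2\eta n}$. Next let $Y_i$ count the vertices with $x_u\le h_i-\varepsilon_i$. For $1\le i\le j$ we have $\sum_u\psi_j(x_u)-Y_i\ge\sum_u\psi_{i-1}(x_u)$, so by (8),
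$$\mu_j(e^{Y_i})\le Z_{i-1}/Z_j\le\exp(2ne^{-t_{i-1}}+R).$$
By Markov's inequality, outside a set of $\mu_j$-measure at most $e^{-R/2}$,
$$\sum_u\psi_0(x_u)\le6\eta n\qquad\text{and}\qquad Y_i\le2ne^{-t_{i-1}}+2R\quad(1\le i\le j).\tag{10}$$

The interval $[x-2/s,x+2/s]$ meets at most one of the intervals $[h_i-\varepsilon_i,h_i]$ with $i\le j$. If it meets none, then $\Gamma_j(x)=0$. Otherwise we distinguish three cases, in which $C$ does not depend on $M$ or $\eta$.

- If $i=0$, then $\Gamma_j(x)=|\psi_0''(x)|+\psi_0'(x)^2+o(1)$. Since $\chi\ge0$, we have $\chi'^2\le2\|\chi''\|_\infty\chi$. By compactness, $|\chi''|\le\zeta+C_\zeta\chi$ for every $\zeta>0$. Taking $\zeta=\varepsilon^2/(50\Lambda)$ gives $\Gamma_j(x)\le t_0/4+CM\psi_0(x)$.
- If $i=1$, then $\psi_0(x)=M$ and $\Gamma_j(x)\le CM^2$, so the same bound holds.
- If $i\ge2$, then $x\le h_{i-1}-\varepsilon_{i-1}$ and $\Gamma_j(x)\le A_i:=CM_i^3\exp(CM_i/(\varepsilon_is))$.

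So (10) implies
$$\sum_u\Gamma_j(x_u)\le\frac{t_0n}4+6C\eta Mn+\sum_{i=2}^jA_i\big(2ne^{-t_{i-2}}+2R\big).$$
The second term is at most $t_0n/4$ for small $\eta$. The exponent in $A_i$ is both $o(t_{i-2})$ and $O(\log^{3/4}n)$, uniformly in $i$. Hence the last sum is at most $n$ for large $M$, and the total is at most $t_0n$. ∎

Let $Q$ consist of the atypical vertices and their neighbours, and let $\hat\mu$ be $\mu_J$ conditioned on $\sigma|_Q\equiv1$.

**Claim 3.6.** *Let $\mu=\mu_j$, or let $\mu=\hat\mu$ and $j=J$. Suppose that w.v.h.p. $\mu$ is defined and $j$-regular. Then for each $v$, with probability at least $1-4e^{-\Lambda t_j}$, either $v$ is atypical or $\mu(x_v\le h_j-\varepsilon_j)\le e^{-\Lambda t_j}$.*

*Proof.* Write $t=t_j$. Expose $G-v$ and let
$$U=\{u\ne v:|\deg_{G-v}(u)-np|\le\varepsilon s^2-1\}.$$
Expose also the edges from $v$ to $V\setminus U$. The remaining variables $w=(W_{uv})_{u\in U}$ are independent. Vertices of $U$ are typical whatever $w$ is. So the set $Q^\circ$, consisting of the atypical vertices other than $v$ and their neighbours, is already determined. If $v$ is typical, then $Q=Q^\circ$.

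Let $x_u^\circ$ be the value of $x_u$ when $w$ is replaced by $0$, and put $\xi_u=\sigma_u\sigma_v$ for $u\in U$. Let $\nu$ be the probability measure proportional to $\exp(-\sum_{u\ne v}\psi_j(x_u^\circ))$ on $\mathcal B$, restricted to $\sigma|_{Q^\circ}\equiv1$ if $\mu=\hat\mu$. It does not depend on $w$. If $v$ is typical, then $\mu$ is proportional to $e^{-\Delta-\psi_j(x_v)}\nu$, where
$$\Delta=\sum_{u\in U}\big(\psi_j(x_u^\circ+w_u\xi_u)-\psi_j(x_u^\circ)\big),\qquad x_v=x_v^\circ+\langle w,\xi\rangle.$$

Call the exposed data *good* if $\nu$ is defined and:

- **(G1)** $|x_v^\circ|\le\frac12$ for all $\sigma$;
- **(G2)** the law of $\xi$ under $\nu$ satisfies the hypothesis of Lemma 3.4;
- **(G3)** the set $\mathcal A=\{\sigma:\mathbb E_we^{|\Delta|}\le2e^{t_0}\}$ has $\nu(\mathcal A)\ge1-\exp(-n^{2/3})$.

Suppose that $v$ is typical, $\mu$ is $j$-regular, and the conclusion of Lemma 2.1 holds. We check that the data are then good and that $\frac12\le\|w\|_2^2\le2$.

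We have $V\setminus U\subseteq B\cup\{v\}$, so $\sum_{u\notin U}|W_{uv}|\le(\sqrt s+p|B|)/s=o(1)$. This gives (G1). It also gives the bound on $\|w\|_2$, since
$$\sum_uW_{uv}^2=1+\frac{(\deg(v)-np)(1-2p)-p^2}{s^2}.$$
Consequently $|\Delta|+\psi_j(x_v)\le n^{3/5}$, and $\nu\le\exp(2n^{3/5})\mu$. The first bound in (9) now gives (G2), as $|U|=n-o(n)$.

For $u\in U$ we have $|x_u-x_u^\circ|\le1/s$. By Taylor's theorem, a fresh copy $w'$ of $w_u$ satisfies
$$\mathbb E\exp\big(\pm(\psi_j(x_u^\circ+w'\xi_u)-\psi_j(x_u^\circ))\big)\le1+\Gamma_j(x_u)/n.$$
So every $\sigma$ with $\sum_u\Gamma_j(x_u)\le t_0n$ lies in $\mathcal A$, and the second bound in (9) gives (G3).

Now condition only on the exposed data, and suppose that they are good. With probability at least $1-3e^{-\Lambda t}$ over $w$, the conclusion of Lemma 3.4 holds and $\nu(e^{|\Delta|}\mathbf 1_{\mathcal A})\le2e^{(\Lambda+1)t}$. If in addition $\frac12\le\|w\|_2^2\le2$, then $|\Delta|\le n^{3/5}$, so (G3) gives $\nu(e^{|\Delta|})\le3e^{(\Lambda+1)t}$.

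On the event $\mathcal E=\{\langle w,\xi\rangle\ge1\}$ we have $x_v\ge\frac12>h$, and so $\psi_j(x_v)=0$. By the Cauchy–Schwarz inequality, $\nu(e^{-\Delta}\mathbf 1_{\mathcal E})\ge\nu(\mathcal E)^2/\nu(e^\Delta)$. Therefore, for typical $v$,
$$\mu(x_v\le h_j-\varepsilon_j)\le\frac{e^{-M_j}\nu(e^{-\Delta})\,\nu(e^\Delta)}{\nu(\mathcal E)^2}\le9e^{-10\Lambda t+(4\Lambda+32)t}\le e^{-\Lambda t}.$$
Regularity and Lemma 2.1 fail with total probability $n^{-\omega(1)}\le e^{-\Lambda t}$, which proves the claim. ∎

We can now carry out the induction. If (8) holds below $j$, then Claims 3.5 and 3.6 apply to $\mu_j$. The difference $\psi_{j+1}-\psi_j$ is at most $M_{j+1}$ and vanishes above $h_j-\varepsilon_j$. By Jensen's inequality,
$$f_j-f_{j+1}\le M_{j+1}\sum_v\mathbb E\,\mu_j(x_v\le h_j-\varepsilon_j)\le M_{j+1}\big(5ne^{-\Lambda t_j}+2n^{1-c}\big),$$
which implies (8). Thus Claim 3.5 applies with $j=J$.

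We next show that w.v.h.p. $\hat\mu$ is $J$-regular. If $p$ is dense, then $Q=\varnothing$ and there is nothing to prove. If $p$ is sparse, then $|Q|\le2n^{1-c}\log^3n$. Every bisection can be turned into one with $\sigma|_Q\equiv1$ by changing at most $2|Q|$ signs, and each outcome arises from at most $(n+1)^{2|Q|}$ bisections. Changing the sign of $u$ changes $\sum_v\psi_J(x_v)$ by at most
$$\|\psi_J\|_\infty+2\|\psi_J'\|_\infty\sum_v|W_{uv}|=(\log n)^{O(1)}.$$
Hence $\mu_J(\sigma|_Q\equiv1)\ge\exp(-n^{1-c/2})$. As $R=n^{1-o(1)}$, Claim 3.5 shows that $\hat\mu$ is $J$-regular.

Finally, apply Claim 3.6 to $\hat\mu$ and every vertex. With probability at least $1-4n^{-9}$, every typical $v$ satisfies $\hat\mu(x_v\le h-4\varepsilon)\le n^{-10}$. So some bisection with $\sigma|_Q\equiv1$ has $x_v>h-4\varepsilon$ at every typical vertex. By (2), these vertices have margin at least $(h-4\varepsilon)s-2\ge(h_*-6\varepsilon)s$. Every atypical vertex has the same sign as all its neighbours, as required. ∎
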